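\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oL}{\overline{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{The H\"older exponent of Deligne's pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Answering a question of S.~Zhang \cite{Zh}, Moriwaki \cite{Mo} proved that
Deligne's pairing of $C^\infty$-hermitian line bundles has a continuous metric.
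Yuan and Zhang \cite[Theorem~4.2.3]{YZ} extended this to integrable continuous
metrics. Here we determine how regular the metric is. Over a non-singular base,
the pairing multiplies the H\"older exponent by a rational number that depends
only on the family.

For $0<\beta\le 2$, a continuous function $\varphi$ is of \emph{class
$\Lambda^\beta$} if
$\varphi(z+v)+\varphi(z-v)-2\varphi(z)=O(\abs{v}^\beta)$ locally uniformly.
This is the class $C^{0,\beta}$ for $\beta<1$, the Zygmund class for $\beta=1$,
and $C^{1,\beta-1}$ for $\beta>1$. A hermitian line bundle is
\emph{$\Lambda^\beta$-integrable} if, locally over the base, it is a quotient of
two semipositive ones with metrics of class $\Lambda^\beta$ (see \S1).

Throughout, $f:X\to S$ is a flat projective morphism of complex algebraic
varieties, of relative dimension $n$, with $\dim S\ge1$. We fix $s_0\in S(\CC)$,
and $m$ is the largest multiplicity of the scheme $X_{s_0}$ at its points.
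The singularities of $X$ and of the fibers are arbitrary.

\begin{Main}\label{thm:A}
Suppose that $S$ is non-singular at $s_0$. Then there is a rational number
$c=c(f,s_0)$, with $1/m\le c\le 1$, such that the following hold for every
$0<\beta\le2$.
\begin{enumerate}
\item Let $\oL_0,\dots,\oL_n$ be $\Lambda^\beta$-integrable, and let $u$ be a
local weight of $\langle\oL_0,\dots,\oL_n\rangle(X/S)$. In algebraic local
coordinates near $s_0$,
\[
\abs{u(s+v)+u(s-v)-2u(s)}\le C\abs{v}^{\beta c}\,\abs{\log\abs{v}}^{n},
\]
with $n+1$ in place of $n$ if $\beta c=2$. In particular, $u$ is of class
$\Lambda^\gamma$ for all $\gamma<\beta c$. If $\beta/m<2$, then $u$ is also of
class $\Lambda^{\beta/m}$ near $s_0$.
\item After shrinking $S$, there is a semipositive $\oL$ of class $\Lambda^\beta$
such that, for $\beta c<\gamma\le2$, the metric of
$\langle\oL^{\cdot(n+1)}\rangle(X/S)$ is not of class $\Lambda^\gamma$ on any
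neighborhood of $s_0$.
\item If $\dim S=1$, then $c$ is the Mather log canonical threshold of
$(X,X_{s_0})$. This is the usual log canonical threshold when $X$ is non-singular.
\end{enumerate}
\end{Main}

In every dimension, $2c$ is the rate of decay of the volume of $f^{-1}(\Delta)$
for small discs $\Delta$ near $s_0$; see \eqref{eq:vol}. The power $n$ of the
logarithm cannot be lowered in general (Remark~\ref{rem:sharp}). For example, in a
semistable family over a curve, smooth metrics give a pairing of class
$C^{1,\alpha}$ for all $\alpha<1$.

Over a singular base, the optimal exponent need not be proportional to $\beta$
(Remark~\ref{rem:sing}). Nevertheless we have the following, where distances on
$S$ come from local embeddings. The two notions of $C^\infty$ are those of
\cite{Mo}, and they agree when $X$ is non-singular.

\begin{Main}\label{thm:B}
Let $S$ be arbitrary.
\begin{enumerate}
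\item If $\oL_0,\dots,\oL_n$ are all $C^\infty$, or all
$\Lambda^\beta$-integrable, then the metric of
$\langle\oL_0,\dots,\oL_n\rangle(X/S)$ is locally H\"older continuous.
\item If they are strongly $C^\infty$, then near $s_0$ it is H\"older continuous
with exponent $\min(1,2/m)$. For each $n$ and each $m\ge3$ this exponent is optimal.
\end{enumerate}
\end{Main}

H\"older continuity with some exponent was known in several cases. For smooth
metrics over a curve, the relevant fiber integrals are controlled by Barlet's
expansion \cite{Ba2}; see also \cite[\S1.2]{Ca}, and \cite{Ta} for bases of
higher dimension. Di Nezza and Favre \cite{DF} proved that the push-forward of a
Monge--Amp\`ere measure with H\"older potential has a H\"older potential, which
applies to H\"older metrics over a curve. Explicit integrability estimates for
such measures on manifolds were obtained in \cite{Ka,TY}, following \cite{DNS}.
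They carry the factor $\beta/(\beta+(n+1)(2-\beta))$, for $\beta\le1$, where
Theorem~\ref{thm:A} has $\beta/2$. For the Fubini--Study metric, Yang \cite{Ya}
bounds the H\"older exponent of the Chow potential from below by the least log
canonical threshold in the linear system containing the Chow forms, and obtains
sharp uniform estimates for hypersurfaces of given degree. What is new here is
the exact exponent, for each family and each $\beta$.

The proof rests on a covering of algebraic varieties by bi-Lipschitz images of
polydiscs (\S2), on each of which the Monge--Amp\`ere mass can be estimated
sharply (\S3). The covering is modeled on the doubling coverings of
\cite{FY,CFY} and the complex cells of Binyamini and Novikov \cite{BN}. Its
Lipschitz property comes from Mostowski's idea of regular projections \cite{Mos}.

\section{Deligne's pairing with H\"older metrics}

We normalize $dd^c$ so that $dd^c\log\abs{t}$ is the Dirac mass. A \emph{weight}
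of $\oL$ is a function $-\log\Vert l\Vert$, where $l$ is a local frame.
A function on $X$ is of class $\Lambda^\beta$ (resp.\ \emph{strongly $C^\infty$})
if it is locally the restriction of such a function (resp.\ of a smooth function)
under an embedding in $\CC^M$. A continuous function is $C^\infty$ in the sense
of \cite{Mo} if its pull-back to every complex manifold is smooth. These terms
apply to metrics through their weights.

The class $\Lambda^\beta$ is stable under multiplication by smooth functions and
under composition with smooth maps on either side. We will also use the following.
\begin{equation}\label{eq:affine}
\parbox{0.83\textwidth}{If $\varphi\in\Lambda^\beta(\CC^M)$ has compact support,
then on each ball of radius $r$ it differs from a real affine function by at most
$C_\varphi r^\beta$.}
\end{equation}
Indeed, the convolution of $\varphi$ with an even kernel at scale $r$ is within
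$O(r^\beta)$ of $\varphi$, and its second derivatives are $O(r^{\beta-2})$.

A continuous metric is \emph{semipositive} if its weights are plurisubharmonic
(psh). We call $\oL$ \emph{$\Lambda^\beta$-integrable} if, over a Euclidean
neighborhood of each point of $S$, it has the form $\oL'\otimes\oL''^{-1}$,
where $L',L''$ are algebraic and have semipositive metrics of class
$\Lambda^\beta$. Strongly $C^\infty$ metrics are $\Lambda^2$-integrable.

After a twist, $L'$ and $L''$ are $f$-very ample with strictly psh weights. Their
metrics are then locally uniform limits of smooth semipositive ones \cite{Ri}.
The metric of the pairing is defined by passing to the limit, and it is
multilinear and continuous (\cite{Mo}, \cite[\S4.2]{YZ}). If
$l_0,\dots,l_n$ are sections without common zeros on a fiber, then
$\langle l_0,\dots,l_n\rangle$ is a local frame. When their divisors meet $X_s$
properly, its weight is
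\begin{equation}\label{eq:weight}
u(s)=-\sum_{i=0}^n\int_{[X_s]\cdot\zero(l_{i+1})\cdots\zero(l_n)}
\log\Vert l_i\Vert\; c_1(\oL_0)\wedge\dots\wedge c_1(\oL_{i-1}).
\end{equation}
Products of currents are taken in the sense of \cite{BT}. They put no mass on
proper analytic subsets.

\begin{Lemma}\label{lem:curv}
Let the $\oL_i$ be continuous and semipositive, and let $\Gamma\subset S$ be a
non-singular algebraic curve. Write $[f^{-1}(\Gamma)]=\sum_j e_j[Y_j]$. Then
\[
dd^c(u|_\Gamma)=\sum_j e_j\, f_*\Bigl(c_1(\oL_0)\wedge\dots\wedge
c_1(\oL_n)\big|_{(Y_j)_{\rm reg}}\Bigr).
\]
\end{Lemma}

\begin{proof}
By multilinearity we may take the $L_i$ to be $f$-very ample with strictly psh
weights. By flatness, each $Y_j$ dominates a component of $\Gamma$. Formula
\eqref{eq:weight} is additive in the cycle $[X_s]=\sum e_j[(Y_j)_s]$ and is
compatible with push-forward of cycles. So we may replace $X/S$ by $Y/\Gamma$,
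where $Y$ is a resolution of some $Y_j$. Where $Y\to\Gamma$ is smooth, the
assertion is Deligne's curvature formula \cite[\S8]{De}, extended by uniform
approximation. Neither side charges the finitely many remaining points, because
$u$ is continuous and the product on $Y$ does not charge a fiber.
\end{proof}

\begin{Lemma}\label{lem:pot}
Let $0<\rho<1/4$, let $u$ be continuous and subharmonic on the disc $D(0,2\rho)$,
and put $\mu=dd^cu$.
\begin{enumerate}
\item Let $0<\gamma\le2$ and $p\ge0$. Suppose that $\abs{u}\le A$ and that
$\mu(D(t,\delta))\le A\delta^\gamma\abs{\log\delta}^p$ for $\abs{t}<\rho$ and
$\delta\le\rho$. Then, for $\abs{v}<\rho/4$,
\[
\abs{u(v)+u(-v)-2u(0)}\le C(A,\rho,\gamma,p)\abs{v}^\gamma\abs{\log\abs{v}}^p,
\]
with $p+1$ in place of $p$ if $\gamma=2$.
\item For $\delta<\rho$ we have
$\mu(D(0,\delta))\le\max_{\abs{v}=2\delta}\,(u(v)+u(-v)-2u(0))$.
\end{enumerate}
\end{Lemma}

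\begin{proof}
By the Poisson--Jensen formula on $D(0,\rho)$, the second difference in (1) is
$\int_{D(0,\rho)}\log\abs{1-v^2/\zeta^2}\,d\mu(\zeta)+O(\abs{v}^2)$.
For $\abs{\zeta}\ge2\abs{v}$ the integrand is $O(\abs{v/\zeta}^2)$. Elsewhere its
modulus is at most $C+2\sum_{t\in\{0,v,-v\}}\log(3\abs{v}/\abs{\zeta-t})$.
Summing over dyadic annuli about $0$ and $\pm v$ gives (1). Part (2) follows from
Jensen's formula.
\end{proof}

The multiplicity $m$ will enter through the following standard fact.

\begin{Lemma}\label{lem:local}
Let $x_0\in X_{s_0}$, embed an affine neighborhood of $x_0$ in $\CC^M$, and let
$T:\CC^M\to\CC^n$ be a general linear map. Then $(f,T)$ is a finite map from a
neighborhood of $x_0$ to a neighborhood of its image in $S\times\CC^n$. There the
$0$-cycles $Z(s,z')=[X_s]\cdot T^{-1}(z')$ have a constant degree $e\le m$.
For linear forms $w$ on $\CC^M$, the polynomial
\[
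W_w(s,z',\lambda)=\prod_{x\in Z(s,z')}(\lambda-w(x))
\]
has coefficients holomorphic in $(s,z',w)$.
\end{Lemma}

\begin{proof}
A general $T$ is finite on $(X_{s_0},x_0)$, with local degree equal to the
multiplicity. The rest says that the fibers of a flat morphism form an analytic
family of cycles \cite[Chapter~V]{Ba1}.
\end{proof}

\section{Coverings by bi-Lipschitz polydiscs}

A holomorphic function $F$ on a domain in $\CC^N$ has \emph{degree at most $K$}
if $Q(y,F(y))=0$ for a non-zero polynomial $Q$ of degree at most $K$. By
elimination and B\'ezout's inequality, degrees of functions and of varieties stay
bounded under a bounded number of algebraic operations, derivatives,
compositions, intersections and projections. We use this without further mention.

Let $\DD$ be the unit disc. For positive $r=(r_1,\dots,r_N)$, put
$\abs{y}_r=\max_j r_j\abs{y_j}$. A \emph{$K$-chart of shape $r$} is a holomorphic
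map $h:\DD^N\to\CC^M$ whose components have degree at most $K$ and which satisfies
\[
K^{-1}\abs{y-\tilde y}_r\le\abs{h(y)-h(\tilde y)}\le K\abs{y-\tilde y}_r
\qquad(y,\tilde y\in\DD^N).
\]
Its \emph{core} is $h(\frac12\DD^N)$, and its \emph{size} is
$\abs{h}=r_1\cdots r_N$.

\begin{Theorem}\label{thm:cover}
For given $M$ and $d$ there is $K$ with the following property. Let
$Y\subset\CC^M$ be an irreducible variety of dimension $N$ and degree at most $d$.
Let $P$ be a polynomial of degree at most $d$ with $P|_Y\ne0$, and let $B$ be a
ball of radius $\rho$. Then there is a family of $K$-charts $h:\DD^N\to Y_{\rm reg}$
such that:
\begin{enumerate}
\item each core meets $B$, and the cores cover $Y\cap B$ outside a proper
algebraic subset of $Y$;
\item each shape has the form $(2^{-j_1}\rho,\dots,2^{-j_N}\rho)$ with integers
$j_i\ge0$, and occurs at most $K$ times;
\item $0<\abs{P(h(y))}\le2\abs{P(h(\tilde y))}$ for all $y,\tilde y\in\DD^N$.
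\end{enumerate}
\end{Theorem}

In this section, ``bounded'' means bounded in terms of $M$ and $d$, and $C$
denotes bounded constants. We need three lemmas. The first is a classical
property of multivalent functions, used for a similar purpose in \cite{BN}.

\begin{Lemma}\label{lem:harnack}
If $F$ has bounded degree and no zeros on a ball of radius $\kappa$, then
$\abs{dF}\le C\abs{F}/\kappa$ at the center.
\end{Lemma}

\begin{proof}
By continuity it suffices to consider the restriction of $F$ to a general line.
There $F$ takes all but finitely many values a bounded number of times. Hence the
image of $\log F$ contains no disc of radius larger than a bounded constant.
Bloch's theorem gives the estimate.
\end{proof}

\begin{Lemma}\label{lem:sheets}
Let $Q(z,w)\ne0$ be a polynomial of bounded degree on $\CC^N\times\CC$. There is
a polynomial $E(z)\ne0$ of bounded degree with the following property. Over any
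simply connected domain in $\{E\ne0\}$, the set $\{Q=0\}$ is a disjoint union of
graphs of holomorphic functions $g_i$, and each $\partial g_i/\partial z_l$
vanishes either identically or nowhere.
\end{Lemma}

\begin{proof}
We may suppose $Q$ square-free. Let $E$ be the product of its leading
coefficient in $w$, its discriminant in $w$, and the resultants
$\operatorname{Res}_w(Q',\partial Q'/\partial z_l)$, where $Q'$ runs over the
irreducible factors of $Q$ involving both $w$ and $z_l$.
\end{proof}

For $\xi\in\CC^{N-1}$, define coordinates $(z',w)$ on $\CC^N$ by
$z=(z'+w\xi,w)$, and put $P_\xi(z',w)=P(z'+w\xi,w)$. The next lemma is a form of
the regular projection theorem of \cite{Mos}.

\begin{Lemma}\label{lem:regular}
There are a finite set $\Xi\subset\CC^{N-1}$ and a constant $C_0$, depending only
on $N$ and $d$, with the following property. Let $P$ be square-free of degree at
most $d$ on $\CC^N$, and let $P(x)\ne0$. Then, for some $\xi\in\Xi$, at every
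zero of $P$ on the line $x+\CC(\xi,1)$ we have $\partial_wP_\xi\ne0$ and
$\abs{\partial_{z'_l}P_\xi}\le C_0\abs{\partial_wP_\xi}$ for all $l$.
\end{Lemma}

\begin{proof}
We may suppose $P$ non-constant. The polynomial
$R(\xi,\lambda)=P(x+\lambda(\xi,1))$ is square-free, since $R(\xi,0)\ne0$ and
$(\xi,\lambda)\mapsto x+\lambda(\xi,1)$ is an open immersion on $\lambda\ne0$.
So the product $E(\xi)$ of its leading coefficient and discriminant in $\lambda$
is non-zero. Its degree is at most a bounded number $d'$.

Put $\Xi=\{0,\dots,d'\}^{N-1}$. Then $\max_\Xi\abs{E}$ is a norm on polynomials of
degree at most $d'$. Hence $E$ has no zero within distance $C^{-1}$ of a point
$\xi\in\Xi$ at which this maximum is attained. On that ball the roots
$\lambda(\xi)$ of $R$ are simple, holomorphic and non-zero. By
Lemma~\ref{lem:harnack}, $\abs{d\lambda}\le C_0\abs{\lambda}$ at the center.
Differentiating $R(\xi,\lambda(\xi))=0$ gives
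$\lambda\,\partial_{z'_l}P_\xi+(\partial\lambda/\partial\xi_l)\,\partial_wP_\xi=0$,
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By translation and scaling, $B$ is the unit ball.

A chart $h$ can be \emph{subdivided}. For $0<\eta\le1/4$, replace it by the maps
$y\mapsto h(a+\eta y)$, where $a$ runs over a finite set in $\frac12\DD^N$ so
dense that the new cores cover the old one. The shape is unchanged, and the
constants change by a factor depending on $\eta$. If $F$ has bounded degree and
no zeros on the old chart, then by Lemma~\ref{lem:harnack} the ratio of any two
values of $F$ on a new chart is $1+O(\eta)$. Thus, in place of (3), it suffices to
obtain charts on which $P$ has no zeros. Charts whose cores miss $B$ are
discarded at the end.

\medskip
{\bf Step 1.}\quad The case $Y=\CC^N$.

\medskip
We use induction on $N$, the case $N=0$ being trivial. We may suppose $P$
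square-free. For each $\xi\in\Xi$, let $E_\xi(z')$ be given by
Lemma~\ref{lem:sheets} for $wP_\xi$. Apply the induction hypothesis to $E_\xi$ and
to a ball containing the projection of $B$. Its radius is bounded, and can be
absorbed in the constants.

Over each resulting chart $h'$, the roots of $wP_\xi$ are distinct holomorphic
functions $g_0=0,g_1,g_2,\dots$. After subdivision, for all $z',\tilde z'$ in the
image of $h'$,
\begin{equation}\label{eq:slow}
\begin{gathered}
\abs{(g_j-g_i)(\tilde z')-(g_j-g_i)(z')}\le\tfrac18\abs{(g_j-g_i)(z')},\\
\abs{\partial_lg_i(\tilde z')}\le2\abs{\partial_lg_i(z')}.
\end{gathered}
\end{equation}
Fix a finite subset of the annulus $\{1/2\le\abs{\zeta}\le1\}$ such that every
point of the annulus is at distance less than $1/32$ from it. Take $\zeta$ in this
set, $\varrho\in\{1,\frac12,\frac14,\dots\}$, and a root $g_i$ with all
$\abs{\partial_lg_i}\le2C_0$ on the image of $h'$. In the coordinates $(z',w)$, put
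\[
h(y',y_N)=\bigl(h'(y'),\ g_i(h'(y'))+\varrho(\zeta+y_N/16)\bigr).
\]
If $h'$ has shape $r'$, then $g_i\circ h'$ is $C$-Lipschitz for
$\abs{\cdot}_{r'}$. Hence $h$ is a $C$-chart of shape $(r',\varrho)$. We keep those
$h$ on which $P$ has no zeros. Each shape occurs a bounded number of times.

It remains to prove that their cores cover. Let $x\in B$ satisfy
$x_NP(x)\ne0$, and suppose that none of its projections lies in the
corresponding exceptional set of the induction. Choose $\xi$ by
Lemma~\ref{lem:regular}, write $x=(x',w)$, and choose $h'$ whose core contains
$x'$. By \eqref{eq:slow}, all the roots over $h'$ satisfy the required bound on
derivatives. Let $g_i(x')$ be a root nearest to $w$, and put $v=w-g_i(x')$.
Then $0<\abs{v}\le\abs{w}<1$. Choose $\varrho$ and $\zeta$ with
$\varrho/2\le\abs{v}\le\varrho$ and $\abs{v/\varrho-\zeta}<1/32$. Then $x$ lies in
the core of the corresponding $h$.

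For any $j$, put $a=g_j-g_i$ and $A=\abs{v-a(x')}$. We have $\abs{v}\le A$, and so
$\abs{a(x')}\le2A$. On all of $\DD^N$,
\[
\abs{\varrho(\zeta+y_N/16)-v}\le A/4,\qquad\abs{a(h'(y'))-a(x')}\le A/4 .
\]
So the image of $h$ misses the graph of every $g_j$, and $h$ was kept.

\medskip
{\bf Step 2.}\quad Arbitrary $Y$.

\medskip
Let $\pi:Y\to\CC^N$ be a dominant coordinate projection. For each remaining
coordinate $z_l$, apply Lemma~\ref{lem:sheets} to an equation of the image of
$(\pi,z_l)$. Multiply the resulting polynomials together with a non-zero
polynomial of bounded degree vanishing on $\pi(Y\cap\{P=0\})$. Apply Step~1 to
this product and the unit ball.

Over each chart $h'$ so obtained, $Y$ lies in a disjoint union of boundedly many
holomorphic graphs. Being closed and of pure dimension $N$, it is a union of some
of them. After subdivision, the modulus of each first derivative of these graphs
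varies by a factor of at most $2$. Lift $h'$ to those graphs whose first
derivatives are bounded by $2$. The lifts are $C$-charts of the same shape as
$h'$, and they lie in $Y_{\rm reg}\setminus\{P=0\}$.

At a point of $Y_{\rm reg}$, choose $\pi$ corresponding to a largest Pl\"ucker
coordinate of the tangent space. By Cramer's rule, the first derivatives of the
graph are at most $1$ there. So the lifts for all $\pi$ satisfy (1).
\end{proof}

\section{The Monge--Amp\`ere mass of a chart}

We show that the largest mass which a psh function of class $\Lambda^\beta$ can
give to a chart $h$ is of order $\abs{h}^\beta$. In both proofs we order the
variables so that $r_1\ge\dots\ge r_N$.

\begin{Lemma}\label{lem:upper}
Let $\varphi\in\Lambda^\beta(\CC^M)$ have compact support, and let $h$ be a
$K$-chart such that $\varphi\circ h$ is psh. Then
\[
\int_{\frac12\DD^N}\bigl(dd^c(\varphi\circ h)\bigr)^N\le C\abs{h}^\beta ,
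\]
where $C$ depends only on $\varphi$, $\beta$, $K$ and $N$.
\end{Lemma}

\begin{proof}
Say that a continuous psh function $u$ on a polydisc has \emph{type}
$(\epsilon_1,\dots,\epsilon_N)$ if, for each $p$ and each fixed
$y_1,\dots,y_{p-1}$, it differs by at most $\epsilon_p$ from a pluriharmonic
function of $(y_p,\dots,y_N)$. The type is preserved by convex combinations, by
locally uniform limits, and by substitutions $y_j\mapsto a_j+\lambda_jy_j$.

When $y_1,\dots,y_{p-1}$ are fixed, $h$ stays in a ball of radius $Kr_p$. So by
\eqref{eq:affine}, $\varphi\circ h$ has type $(Cr_1^\beta,\dots,Cr_N^\beta)$.
After covering $\frac12\DD^N$ by smaller polydiscs, it suffices to prove the case
$p=N$ of the following refinement of the Chern--Levine--Nirenberg inequality.
Here $\theta=dd^c\abs{y}^2$.

\begin{Claim}
If $u$ has type $(\epsilon_1,\dots,\epsilon_N)$ on $\DD^N$, then for $0\le p\le N$,
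\[
\int_{4^{-p}\DD^N}(dd^cu)^p\wedge\theta^{N-p}\le C_N\,\epsilon_1\cdots\epsilon_p .
\]
\end{Claim}

We use induction on $p$, the case $p=0$ being trivial. Let $\sigma$ be the
normalized arc length on $\abs{\lambda}=2$, and put
\[
\nu=\tfrac13\delta_1+\bigl(1-\abs{\lambda-1}^{-2}\bigr)\sigma .
\]
This is a positive measure. The Poisson kernel at $1$ is
$3\abs{\lambda-1}^{-2}$, so $\int H\,d\nu=H(0)$ for every harmonic function $H$ on
$\abs{\lambda}\le2$. Write $y=(y',y'')$ with $y''=(y_p,\dots,y_N)$. On
$\frac12\DD^N$, define
\[
u_1(y)=\int u(y',\lambda y'')\,d\nu(\lambda),\qquad u_0(y)=u(y',0).
\]
Both functions have the same type as $u$, and $\abs{u_1-u_0}\le2\epsilon_p$.
The atom of $\nu$ gives $dd^cu\le3\,dd^cu_1$. Moreover $(dd^cu_0)^p=0$, since
$u_0$ depends on $p-1$ variables.

Let $\chi\ge0$ be a cut-off function equal to $1$ on $4^{-p}\DD^N$ and supported
in $2\cdot4^{-p}\DD^N$. Then
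\begin{align*}
\int\chi\,(dd^cu_1)^p\wedge\theta^{N-p}
&=\int(u_1-u_0)\,dd^c\chi\wedge\sum_{i+j=p-1}(dd^cu_1)^i\wedge(dd^cu_0)^j
\wedge\theta^{N-p}\\
&\le C\epsilon_p\int_{2\cdot4^{-p}\DD^N}\bigl(dd^c(u_0+u_1)\bigr)^{p-1}
\wedge\theta^{N-p+1}.
\end{align*}
The induction hypothesis for $y\mapsto(u_0+u_1)(y/2)$ completes the proof.
\end{proof}

\begin{Lemma}\label{lem:lower}
Let $h$ be a $K$-chart with image in the ball $\abs{z}<R$ of $\CC^M$. There is a
smooth psh function $\psi$ on $\CC^M$ such that, for all $z$ and $v$,
\[
\abs{\psi(z)}\le C(1+\abs{z}^\beta),\qquad
\abs{\psi(z+v)+\psi(z-v)-2\psi(z)}\le C\abs{v}^\beta,
\]
and such that $\int_{\DD^N}(dd^c(\psi\circ h))^N\ge C^{-1}\abs{h}^\beta$.
Here $C$ depends only on $\beta$, $K$, $M$ and $R$.
\end{Lemma}

\begin{proof}
All constants in this proof, large or small, depend only on $\beta,K,M,R$. We
first construct $N$ hypersurfaces which still meet inside the chart when the
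$k$-th one is translated by a small multiple of $r_k$.

The map $H(x)=h(x_1/r_1,\dots,x_N/r_N)$ is bi-Lipschitz on the polydisc $\Pi_N$,
where $\Pi_k$ denotes the polydisc of radii $r_1,\dots,r_k$. After a unitary
change of coordinates in $\CC^M$, the differential $dH_0$ maps $\CC^k$ into
$\CC^k$ for each $k\le N$. Let $\pi_k:\CC^M\to\CC^k$ be the projection, and put
\[
H_k(x_1,\dots,x_k)=\pi_kH(x_1,\dots,x_k,0,\dots,0).
\]
By the Schwarz lemma, $\Vert dH-dH_0\Vert\le C\eta$ on $\eta\Pi_N$. So for a small
constant $\eta$, the map $H_k$ is bi-Lipschitz on $\eta\Pi_k$. Its image contains
the ball of radius $r_k/C$ about each point of $H_k(\frac\eta2\Pi_k)$.

Let $G_k(z)$ be $r_k^{-1}$ times the last coordinate of $H_k^{-1}(\pi_kz)$. This is
a bounded holomorphic submersion with $\abs{dG_k}\le C/r_k$. Since $r_j\le r_k$
for $j>k$, there is a constant $\eta'>0$ such that $G_k(h(y)-v)$ is defined for
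$y\in\eta'\DD^N$ and $\abs{v}\le\eta'r_k$. Moreover,
\[
G_k(h(y_1,\dots,y_k,0,\dots,0))=y_k .
\]
Thus $y\mapsto(G_k(h(y)))_{1\le k\le N}$ is a bounded map vanishing at $0$, and
its Jacobian matrix at $0$ is triangular with ones on the diagonal. By the Cauchy
estimates, there is a ball $B_0$ about $0$, of constant radius, on whose boundary
this map has norm at least $C^{-1}$. By Rouch\'e's theorem, there is a constant
$\epsilon>0$ such that the system
\begin{equation}\label{eq:system}
G_k(h(y)-v_k)=0\qquad(1\le k\le N)
\end{equation}
has an isolated solution in $B_0$ whenever $\abs{v_k}\le\epsilon r_k$ for all $k$.

The set $\{G_k=0\}$ is a cylinder over the image of $\eta\Pi_{k-1}\times\{0\}$
under $H_k$. So it lies in the zero set of a polynomial $P_k\ne0$ on $\CC^M$ of
degree at most $C$. Let $\sigma_k$ be a fixed smooth radial probability measure on
the unit ball, rescaled to radius $\varrho_k=\epsilon r_k$. Put
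\[
\psi_k=\log\abs{P_k}*\sigma_k,\qquad
\psi=\sum_kr_k^\beta\bigl(\psi_k-\psi_k(0)\bigr).
\]
Since $P_k/G_k$ is holomorphic, on $B_0$ we have
\[
dd^c(\psi_k\circ h)\ge\Theta_k:=\int\bigl[G_k(h(\cdot)-v)=0\bigr]\,d\sigma_k(v).
\]
Integrate the form $\bigwedge_kd\sigma_k(v_k)$ over the manifold of solutions
$(y,v_1,\dots,v_N)$ of \eqref{eq:system} with $y\in B_0$. Projecting to $y$ gives
$\int_{B_0}\Theta_1\wedge\dots\wedge\Theta_N$. Projecting to $(v_1,\dots,v_N)$
gives the mean number of solutions, which is at least $1$. This proves the lower
bound for the mass.

For the remaining bounds, put
$b_k(z)=\log\sup_{B(z,\varrho_k)}\abs{P_k}$. By scaling and compactness of the set
of normalized polynomials of bounded degree, the mean of
$\abs{\log\abs{P_k}-b_k(z)}$ over $B(z,\varrho_k)$ is at most $C$. Hence
$\abs{\psi_k-b_k}\le C$, and the second derivatives of $\psi_k$ are at most
$C\varrho_k^{-2}$. Bernstein's inequality for the growth of polynomials gives
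\[
\abs{b_k(z+v)-b_k(z)}\le C\log(1+\abs{v}/\varrho_k).
\]
So the second differences of $\psi_k$ are at most $C(\abs{v}/\varrho_k)^\beta$,
both for $\abs{v}\le\varrho_k$ and for $\abs{v}\ge\varrho_k$. The same
inequalities, with $r_k\le C$, bound $\abs{\psi}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Put $N=n+1$. After shrinking, $S$ is a closed subvariety of $\CC^b$ with $s_0=0$,
and the first $\dim S$ coordinates are the given local coordinates and define an
\'etale map. By means of them, we identify a neighborhood $U$ of $s_0$ with a
ball. We embed $X$ in $\PP^a\times S$. Give $\OO(1)$ the smooth metric with
curvature $\omega=\omega_{\rm FS}+dd^c\abs{s}^2$ on $\PP^a\times\CC^b$. This space
is covered by $a+1$ standard affine pieces $\CC^a\times\CC^b=\CC^M$.

A \emph{disc} is a set $\Delta=\{s+te:\abs{t}<\delta\}\subset\frac14U$ with
$\abs{e}=1$. It is an open subset of a non-singular curve $\Gamma$, which is a
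linear section of $S$. The components $Y$ of $f^{-1}(\Gamma)$ have dimension $N$.
Their number, their multiplicities and their degrees in the affine pieces are
bounded independently of $\Delta$. The coordinate $t$ extends to an affine
function on $\CC^M$, which is non-constant on each $Y$. Fix $K$ as in
Theorem~\ref{thm:cover} for all these $Y$ and for $P=t$.

A \emph{chart over $\Delta$} is a $K$-chart $h:\DD^N\to f^{-1}(\Delta)$ in one of
the affine pieces, all of whose $\CC^a$-coordinates have modulus less than $2$.
Let $V(\Delta)$ be the supremum of the sizes of the charts over $\Delta$.
The proof has six steps.

\bigskip
{\bf Step 1.}\quad Let $\oL_0,\dots,\oL_n$ be semipositive of class
$\Lambda^\beta$ over a neighborhood of $s_0$. There are $\rho$ and $C$ such that,
for all small discs $\Delta$ near $s_0$,
\begin{equation}\label{eq:sum}
\int_\Delta dd^cu\le C\sum_{h\in\mathcal H}\abs{h}^\beta .
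\end{equation}
Here $\mathcal H$ is a family of charts over $2\Delta$, with shapes of the form
$(2^{-j_1}\rho,\dots,2^{-j_N}\rho)$, $j_i\ge0$, each occurring at most $C$ times.

\medskip
Cover the inverse image of a compact neighborhood of $s_0$ by finitely many balls
of radius $\rho$ in the affine pieces. We center them at points of this inverse
image whose $\CC^a$-coordinates have modulus at most $1$. Take $\rho$ so small
that, in each concentric ball of radius $(2K+2)\rho$, the $\CC^a$-coordinates have
modulus less than $2$, the points of $X$ lie over $U$, and each $\oL_i$ has a psh
weight $\varphi_i$ which extends to a compactly supported function of class
$\Lambda^\beta$.

Apply Theorem~\ref{thm:cover} to these balls, the components $Y$, and $P=t$. Let
$\mathcal H$ consist of the charts whose cores meet $f^{-1}(\Delta)$. By property
(3) they are charts over $2\Delta$. On each of them,
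$\bigwedge_idd^c\varphi_i\le(dd^c\sum_i\varphi_i)^N$. So \eqref{eq:sum} follows
from Lemmas~\ref{lem:curv} and~\ref{lem:upper}. The construction also shows that
$V(\Delta)>0$ for every disc.

\bigskip
{\bf Step 2.}\quad Let $F(\epsilon,\delta)$ be the supremum of $V(\Delta)$ over
the discs of radius $\delta$ with center $\abs{s}\le\epsilon$. There is a rational
number $c$ such that, for every small $\epsilon>0$,
\begin{equation}\label{eq:c}
F(\epsilon,\delta)\sim A(\epsilon)\,\delta^c\quad(\delta\to0),
\qquad A(\epsilon)>0 .
\end{equation}

\medskip
The function $F$ is positive and bounded. We check that it is semialgebraic; see
\cite{BCR} for the facts used. Take a cylindrical decomposition of the set of
triples $(Q,y,w)$ with $\deg Q\le K$, $y\in\DD^N$ and $Q(y,w)=0$. For a fixed
$Q\ne0$, a continuous root $w(y)$ agrees, over each open cell in $\DD^N$, with one
of the finitely many sections of the decomposition. It is determined by these
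choices. So all holomorphic functions of degree at most $K$ on $\DD^N$ belong to
one semialgebraic family. Being a chart of shape $r$ over $\Delta$ is a first-order
condition. By the Tarski--Seidenberg theorem, $F$ is semialgebraic.

For fixed $\epsilon$, the germ of $F(\epsilon,\cdot)$ at $0$ therefore satisfies a
polynomial equation whose degree is bounded independently of $\epsilon$. By the
Newton--Puiseux theorem, $F(\epsilon,\delta)\sim A(\epsilon)\delta^{q(\epsilon)}$,
where $q(\epsilon)$ lies in a finite set of rational numbers. As $q$ is monotone,
it is constant for small $\epsilon$. This constant is $c$.

\bigskip
{\bf Step 3.}\quad If $\Delta$ is a disc of small radius $\delta$ near $s_0$, then
every chart $h$ over $\Delta$ satisfies $\min_jr_j\le C\delta^{1/m}$. In
particular, $c\ge1/m$.

\medskip
Fix $x_0\in X_{s_0}$ in an affine piece. A general linear map
$(T,w):\CC^M\to\CC^n\times\CC$ is injective on a given $N$-plane. By compactness
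of the Grassmannian, there are finitely many $(T,w)$, with $T$ as in
Lemma~\ref{lem:local}, such that on every $N$-plane one of them has an inverse of
norm at most $C$. Choose a neighborhood of $x_0$ whose closure lies where all the
corresponding polynomials $W_w$ are defined.

By compactness, there are finitely many such neighborhoods and a constant
$\rho_0>0$ such that, for each $h$ under consideration,
$X\cap B(h(0),K\rho_0)$ lies in one of them. Put
$\varrho=\min(r_1,\dots,r_N,\rho_0)$, and consider
$H(x)=h(x_1/r_1,\dots,x_N/r_N)$ on the ball $\abs{x}<\varrho$. Choose $(T,w)$ for
the plane $dH_0(\CC^N)$. By the Schwarz lemma and the inverse function theorem,
the image of $(T,w)\circ H$ contains a ball of radius $\varrho/C$.

We have $W_w(f(z),Tz,w(z))=0$ for $z\in X$ in the chosen neighborhood. Hence, if
$s$ is the center of $\Delta$, then $\abs{W_w(s,\cdot,\cdot)}\le C\delta$ on this
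ball. But $W_w$ is monic of degree $e\le m$ in its last variable. The Cauchy
inequality gives $(\varrho/C)^e\le C\delta$. For small $\delta$ this proves the
assertion.

\bigskip
{\bf Step 4.}\quad Proof of (1), and of $c\le1$.

\medskip
By multilinearity we may suppose the $\oL_i$ semipositive. By \eqref{eq:c}, each
chart in \eqref{eq:sum} has size at most $C\delta^c$. At most $(q+1)^n$ shapes
have $j_1+\dots+j_N=q$. Hence
\begin{equation}\label{eq:mass}
\int_\Delta dd^cu\le C\sum_{2^{-q}\le C\delta^c}(q+1)^n2^{-\beta q}
\le C\delta^{\beta c}\abs{\log\delta}^n .
\end{equation}
By Step~3, each of these charts also has $2^{-j_i}\le C\delta^{1/m}$ for some $i$.
Summing a geometric series in each index gives
$\int_\Delta dd^cu\le C\delta^{\beta/m}$. Both estimates are uniform in the center
and the direction of $\Delta$. Lemma~\ref{lem:pot}, applied on the line
$s+\CC v$, proves (1).

Apply \eqref{eq:mass} with $\beta=2$ and all curvatures equal to $\omega$. The
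image of a chart $h$ has volume at least $C^{-1}\abs{h}^2$. So for small fixed
$\epsilon$ and $\delta\to0$,
\begin{equation}\label{eq:vol}
C^{-1}\delta^{2c}\le\sup_\Delta\vol_\omega f^{-1}(\Delta)
\le C\delta^{2c}\abs{\log\delta}^n ,
\end{equation}
where $\Delta$ runs over the discs of radius $\delta$ with center
$\abs{s}\le\epsilon$. Since $\omega^N\ge\omega_{\rm FS}^n\wedge dd^c\abs{s}^2$,
we always have $\vol_\omega f^{-1}(\Delta)\ge C^{-1}\delta^2$. Thus $c\le1$.

\bigskip
{\bf Step 5.}\quad Proof of (2).

\medskip
By \eqref{eq:c}, there are discs $\Delta_j$ of radius $\delta_j\le2^{-j}$, with
centers tending to $s_0$, and charts $h_j$ over $\Delta_j$ with
$\abs{h_j}\ge\delta_j^{c+1/j}$. After passing to a subsequence, all the $h_j$ lie
in one ball $\abs{z}<R$ of one affine piece. Let $\psi_j$ be given by
Lemma~\ref{lem:lower} for $h_j$. Then $\Psi=\sum_jj^{-2}\psi_j$ is psh and of
class $\Lambda^\beta$ on $\CC^M$.

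Let $\kappa$ be a smooth convex function with $\kappa(x)=0$ for $x\le-1$ and
$\kappa(x)=x$ for $x\ge1$. Put $Q=A(\abs{z}^2-2R^2)$ with $A$ large. On
$\abs{z}<2R$, the function $g=\kappa(\Psi-Q)$ is of class $\Lambda^\beta$, has
compact support, and satisfies $dd^cg\ge-dd^cQ$. It equals $\Psi-Q$ on
$\abs{z}<R$. Extend $g$ by zero, and add $\eta g$ to the weight of $\OO(1)$. For
small $\eta>0$ we get a semipositive $\oL$ of class $\Lambda^\beta$, with
$c_1(\oL)\ge\eta\,dd^c\Psi$ on $\abs{z}<R$.

Let $u$ be a weight of $\langle\oL^{\cdot N}\rangle(X/S)$. By
Lemmas~\ref{lem:curv} and~\ref{lem:lower},
\[
\int_{\Delta_j}dd^cu\ge C^{-1}j^{-2N}\abs{h_j}^\beta\ge\delta_j^{\beta c+o(1)} .
\]
If $u$ is of class $\Lambda^\gamma$ near $s_0$, then the left side is
$O(\delta_j^\gamma)$ by Lemma~\ref{lem:pot}(2). Hence $\gamma\le\beta c$, which
proves (2). Note that (1) and (2) characterize $c$, so it does not depend on the
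coordinates or the embedding.

\bigskip
{\bf Step 6.}\quad Proof of (3).

\medskip
Let $\dim S=1$, with coordinate $t$ at $s_0$. Take a resolution
$\pi:\widetilde X\to X$ such that the image of
$\pi^*\Omega_X^N\to\Omega^N_{\widetilde X}$ is
$\Omega^N_{\widetilde X}(-\sum k_iE_i)$ and $\pi^*X_{s_0}=\sum a_iE_i$, where
$\sum E_i$ has simple normal crossings. The Mather log canonical threshold
\cite{Is} is
\[
c_0=\min_{a_i>0}\,(k_i+1)/a_i .
\]
Near a point over $s_0$, there are coordinates in which $t=\prod y_i^{a_i}$ with
$a_1>0$, and in which $\pi^*\omega^N$ is comparable to
$\prod\abs{y_i}^{2k_i}$ times Lebesgue measure. Integration gives the well-known
bounds (cf.\ \cite{Gr})
\[
C^{-1}\delta^{2c_0}\le\vol_\omega\{\abs{t}<\delta\}\le C_{c'}\delta^{2c'}
\qquad(c'<c_0).
\]
The first bound and \eqref{eq:vol} give $c\le c_0$. The second gives $c_0\le1$,
since the volume is at least $C^{-1}\delta^2$.

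To prove $c\ge c_0$, we must bound the volume over $D(t_0,\delta)$ by
$C\delta^{2c'}$ for all small $t_0$. This is clear if $\abs{t_0}\le2\delta$.
Otherwise, there are at least $C^{-1}\abs{t_0}^2/\delta^2$ numbers $\lambda$ with
$1/2\le\abs{\lambda}\le1$ for which the discs $\lambda D(t_0,\delta)$ are
disjoint. These discs lie in $D(0,2\abs{t_0})$. On each coordinate polydisc, the
substitution $y_1\mapsto\lambda^{1/a_1}y_1$ multiplies $t$ by $\lambda$ and
changes volumes by a bounded factor. So the volume over $D(t_0,\delta)$ is at most
\[
C(\delta/\abs{t_0})^2\abs{t_0}^{2c'}\le C\delta^{2c'} .
\]
By \eqref{eq:vol}, $c\ge c'$ for all $c'<c_0$. Theorem~\ref{thm:A} is proved.
\qed

\begin{Remark}\label{rem:sharp}
Let $X$ be non-singular, let $S$ be a curve, and let $X_{s_0}$ be a reduced
divisor with simple normal crossings. Then $c=1$. Suppose that $n+1$ components
$x_0=0,\dots,x_n=0$ meet at a point, the $x_i$ being polynomials on an affine
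piece. Carry out Step~5 with $\Psi=\sum\abs{x_i}^\beta$. Near that point, the
density of $(dd^c\Psi)^N$ is a multiple of $\prod\abs{x_i}^{\beta-2}$. Hence
$\int_{\abs{t}<\delta}dd^cu\ge C^{-1}\delta^\beta\abs{\log\delta}^n$. By
Lemma~\ref{lem:pot}(2), the power $n$ in Theorem~\ref{thm:A}(1) cannot be lowered.
\end{Remark}

\section{Proof of Theorem~\ref{thm:B}}

We first record a special case of Theorem~\ref{thm:A}. For a monic polynomial $P$
in one variable and a function $g$ on $\CC$, let $\operatorname{Tr}_Pg$ be the sum
of $g$ over the roots of $P$, counted with multiplicity.

\begin{Lemma}\label{lem:trace}
If $P$ and $Q$ lie in a bounded set of monic polynomials of degree $e$, then
\[
\abs{\operatorname{Tr}_Pg-\operatorname{Tr}_Qg}
\le C\Vert g\Vert_{C^2}\Vert P-Q\Vert^{\min(1,2/e)} .
\]
\end{Lemma}

\begin{proof}
The case $e=1$ is clear. For $e=2$, the first derivatives of
$g(a+\sqrt b)+g(a-\sqrt b)$ in $a$ and $b\ne0$ are at most $C\Vert g\Vert_{C^2}$,
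by the mean value theorem for $dg$. For $e\ge3$, apply Theorem~\ref{thm:A}(1),
with $n=0$ and $\beta=2$, to the family of roots over the affine space of monic
polynomials and to the trivial bundle with real weight $g$. This gives the
estimate with a constant depending on $g$. The uniform boundedness principle
gives the stated form.
\end{proof}

We now prove Theorem~\ref{thm:B}. We may suppose $S$ affine.

\medskip
(1) There are a projective birational morphism $\sigma:S'\to S$ with $S'$
non-singular, a variety $X'$ flat and projective over $S'$, and a birational
morphism $X'\to X$ over $\sigma$, such that the pulled-back metrics are
$\Lambda^\beta$-integrable. In the integrable case, take any resolution $\sigma$
and $X'=X\times_SS'$, which is integral by \cite[Lemma~4.2]{Mo}. In the $C^\infty$
case, \cite[Claim~2.1.1]{Mo} provides such a diagram with strongly $C^\infty$
pull-backs, and we take $\beta=2$.

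By multilinearity we may suppose the $L_i$ very ample. Let $u$ be the weight of a
frame $\langle l_0,\dots,l_n\rangle$ near $s_0$, and let $u'$ be the weight for
the pulled-back sections on $X'/S'$. By \eqref{eq:weight}, $u'=u\circ\sigma$ on a
dense open set, and hence everywhere by continuity. By Theorem~\ref{thm:A},
$u\circ\sigma$ is locally H\"older continuous.

Let $\Sigma$ be a small compact semialgebraic neighborhood of $s_0$, and put
$\Sigma'=\sigma^{-1}(\Sigma)$. The function
$(x,x')\mapsto u(\sigma x)-u(\sigma x')$ is H\"older continuous on
$\Sigma'\times\Sigma'$ and vanishes on $Z=\{\sigma x=\sigma x'\}$. By the
\L ojasiewicz inequality \cite{BCR},
$\operatorname{dist}((x,x'),Z)\le C\abs{\sigma x-\sigma x'}^\tau$ for some
$\tau>0$. So $u$ is H\"older continuous on $\Sigma$.

\medskip
(2) By multilinearity and polarization, as in \cite[\S3]{Mo}, it suffices to treat
$\langle\oL^{\cdot(n+1)}\rangle(X/S)$ with $L$ very ample. After shrinking $S$,
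general sections $l_0,\dots,l_n$ define a finite morphism $X\to\PP^n\times S$.
Let $\oL'$ be $L$ with the pulled-back Fubini--Study metric. By \eqref{eq:weight}
and the projection formula, the weight of $\langle l_0,\dots,l_n\rangle$ for
$\oL'$ is constant. Let $\phi$ be the weight of $\oL$ minus that of $\oL'$. The
formula for a change of metric \cite[\S3]{Mo} gives
\[
u(s)=\text{const}+\int_{X_s}\alpha,\qquad
\alpha=\phi\sum_{i=0}^nc_1(\oL)^i\wedge c_1(\oL')^{n-i}.
\]

Locally, $\alpha$ is the restriction of a smooth $(n,n)$-form on $\CC^M$. The
constant $(n,n)$-forms on $\CC^M$ have a basis of the form $T^*dV$, where
$T:\CC^M\to\CC^n$ is linear and $dV$ is the volume form. After a perturbation, all
these $T$ are general. By a partition of unity near $X_{s_0}$, it therefore
suffices to consider $\psi\,T^*dV$, where $T$ is as in Lemma~\ref{lem:local} and
$\psi$ is smooth with small support near $x_0$. In this case
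\[
\int_{X_s}\psi\,T^*dV=\int_{\CC^n}\ \sum_{x\in Z(s,z')}\psi(x)\;dV(z').
\]

Write $\psi(x)=\int e^{i\operatorname{Re}\xi(x)}\widehat\psi(\xi)\,d\xi$, where
$\xi$ runs over the linear forms on $\CC^M$. Apply Lemma~\ref{lem:trace} to
$g(\lambda)=e^{i\abs{\xi}\operatorname{Re}\lambda}$ and the polynomials
$W_w(s,z',\cdot)$ with $w=\xi/\abs{\xi}$. Their coefficients are holomorphic, so
they are Lipschitz in $s$, uniformly in $z'$ and $w$. Thus the values of the inner
sum at nearby points $s$ and $s'$ differ by at most
\[
C\abs{s-s'}^{\min(1,2/m)}\int(1+\abs{\xi})^2\abs{\widehat\psi(\xi)}\,d\xi .
\]
Integrating over a bounded set of $z'$ gives the estimate in (2).

For optimality, take $f:\PP^n\times\CC\to\CC$, $f(x,z)=z^m$. Let $\oL_0$ be the
trivial bundle with weight $\abs{z}^2$, and let the other $\oL_i$ be $\OO(1)$ with
the Fubini--Study metric. Then $u(t)=m\abs{t}^{2/m}$. \qed

\begin{Remark}\label{rem:sing}
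(i) Over a singular base, the optimal H\"older exponent need not have the form
$\min(1,\beta c)$. Let $S$ be the plane curve $(x,y)=(\tau^2,\tau^4+\tau^5)$, and
let $X\subset S\times\CC$ be given by $z^2=y$. Near the origin, the roots
$\pm\tau^2\sqrt{1+\tau}$ are H\"older continuous on $S$ with exponent $3/5$. So
for $\beta<1$ every pairing has exponent $3\beta/5$, which would force
$c\ge3/5$. On the other hand, the weight $\abs{z}^\beta$ gives
$u=2\abs{y}^{\beta/2}$. Comparing $\tau$ and $-\tau$ for real $\tau$ shows that its
exponent is at most $(2\beta+1)/5$. This is less than $1$ for $\beta=5/3$.

(ii) Theorem~\ref{thm:B}(2) needs strong smoothness. On the curve
$X=S=\{(\tau^k,\tau^{k+1})\}$ we have $m=1$, and $\operatorname{Re}\tau$ is
$C^\infty$ in the sense of \cite{Mo}, but its H\"older exponent is $1/k$.

(iii) We do not know whether the bound $\beta/m$ of Theorem~\ref{thm:A}(1), when
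it is less than $1$, holds for non-smooth metrics over a singular base.
\end{Remark}

\end{document}
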